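\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\bX}{\mathbf X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Wedge}{\bigwedge\nolimits}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Syz}{Syz}
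\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title[Syzygies of Pl\"ucker varieties]{Syzygies of Pl\"ucker varieties\\
and powers of two-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and Eggermont asked how Snowden's theory of $\Delta$-modules
extends to the syzygies of Pl\"ucker varieties. We construct such a theory
over the complex numbers and find its exact range: it applies to a proper
Pl\"ucker variety if and only if that variety does not contain the variety
of powers of two-forms. This covers all bounded Pl\"ucker varieties and
many unbounded ones. For each of them, every graded piece of every syzygy
module has a finite resolution by tensor products of Schur functors whose
form is independent of the exterior power $\Wedge^p\CC^n$. In particular,
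every graded Betti number is a polynomial in $\binom np$ with coefficients
in $\QQ(p,n)$. For the powers of two-forms this is false. The proof combines
a structure theorem for Pl\"ucker varieties with a coherence theorem for the
Levi subgroups of $\GL_d$, which we derive from the involutivity of
characteristic varieties.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The quadrics that vanish on the cone $\Gr(p,V)\subseteq\Wedge^pV$ over a
Grassmannian form a $\GL(V)$-module whose length grows with $p$ and
$\dim V$. They nevertheless have a description that does not grow. Their
dual space is the cokernel of an inclusion
\begin{equation}\label{eq:quadrics}
S_{(2^p)}V\longrightarrow S^2(\Wedge^pV).
\end{equation}
We will show that descriptions of this kind exist in all degrees, for all
higher syzygies, and for a large class of varieties of alternating tensors.

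We work over $\CC$. Following Draisma and Eggermont \cite{DE}, a
\emph{Pl\"ucker variety} $\bX$ assigns to each $p\ge0$ and each
finite-dimensional space $V$ a closed cone $\bX_p(V)\subseteq\Wedge^pV$.
These cones must be preserved by the maps $\Wedge^pV\to\Wedge^pW$ induced by
linear maps, and by the Hodge duals $\Wedge^pV\to\Wedge^{\dim V-p}V^*$. We
ignore the empty Pl\"ucker variety. We call $\bX$ \emph{proper} if
$\bX_p(V)\ne\Wedge^pV$ for some $p$ and $V$; it is \emph{bounded} if this
happens with $p=2$. The spaces that we study are
\[
\Syz_{i,d}(\bX;p,V):=\Tor_i^{\CC[\Wedge^pV]}\bigl(\CC[\bX_p(V)],\CC\bigr)_d^{\,*}.
\]
For $i=1$ this is dual to the space of minimal generators of degree $d$ of
the full ideal of $\bX_p(V)$.

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_m)\in\ZZ^m$ have sum zero. Write
$\bS_\lambda(p,V)$ for the Schur module of $V$ with \emph{column} lengths
$p+\lambda_1,\dots,p+\lambda_m$; it is zero if one of these is negative or
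exceeds $\dim V$. A \emph{term} is an expression
\[
S_{\alpha_1}(\bS_{\lambda^1})\otimes\dots\otimes S_{\alpha_r}(\bS_{\lambda^r}),
\qquad \lambda^t\in\ZZ^{m_t},
\]
where the $S_{\alpha_t}$ are ordinary Schur functors. Its \emph{level} is
$\sum_t|\alpha_t|m_t$ and its \emph{width} is $\sum_t|\alpha_t|$. A term can
be evaluated at every pair $(p,V)$. For instance, \eqref{eq:quadrics} has
the form $\bS_{(0,0)}\to S^2(\bS_{(0)})$.

One proper, unbounded Pl\"ucker variety has a special role. It is the
variety $\bP$ of \emph{powers of two-forms}:
\[
\bP_{2n}(V):=\overline{\{z^{\wedge n}\mid z\in\Wedge^2V\}},\qquad
\bP_{2n+1}(V):=\overline{\{v\wedge z^{\wedge n}\mid v\in V,\ z\in\Wedge^2V\}},
\]
with the convention that $\bP_0(V):=\CC$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $\bX$ be a Pl\"ucker variety that does not contain $\bP$, for instance a
bounded one. There is a number $k$ with the following property. For all
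$i\ge0$ and $d\ge1$ there are finite direct sums $T_j$ of terms of level $d$
and width at most $k+i-j$ such that for \emph{all} $p$ and $V$ there is an
exact sequence of $\GL(V)$-modules
\[
0\to T_{k+i-1}(p,V)\to\dots\to T_1(p,V)\to T_0(p,V)\to\Syz_{i,d}(\bX;p,V)\to0 .
\]
\end{thm}

The maps, too, are specified by finitely many data. For fixed $i$ and $d$,
all these sequences are evaluations of a single resolution of a finitely
presented \emph{diagram}. Diagrams are defined in
Section~\ref{sec:diagrams}; they are our exterior counterpart of
$\Delta$-modules.

\begin{cor}\label{cor:betti}
For $\bX,i,d$ as above there are $r_0,\dots,r_d\in\QQ(p,n)$, whose
denominators are products of factors $p+j$ and $n-p+j$ with $j\ge1$, such
that
\[
\dim\Syz_{i,d}(\bX;p,\CC^n)=\sum_{m=0}^d r_m(p,n)\binom np^m
\qquad\text{for all }0\le p\le n .
\]
\end{cor}

Our second theorem says that the hypothesis on $\bX$ is the right one. Let
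$\Osc_s(p,V)$ be the $s$-th osculating variety of the Grassmannian, that is,
the closure of the union of the spaces $\Wedge^{p-s}U\wedge\Wedge^sV$ over
all $p$-dimensional $U\subseteq V$. For $s\ge p$ it is all of $\Wedge^pV$.

\begin{thm}\label{thm:sharp}
For a proper Pl\"ucker variety $\bX$ the following are equivalent.
\begin{enumerate}
\item $\bX$ does not contain $\bP$.
\item For some $k$ and $s$, every $\bX_p(V)$ lies in the $k$-th secant
variety of $\Osc_s(p,V)$.
\item For some $d$ and some even $p>0$, we have $\omega^{\wedge d}=0$ for
all $V$ and all $\omega\in\bX_p(V)$.
\item $\bX$ is finitely presented in each degree
(Definition~\ref{de:fp}).
\end{enumerate}
Moreover, the conclusion of Corollary~\ref{cor:betti} fails for $\bX=\bP$
and some $i\le d\le3$.
\end{thm}

\begin{re}
These theorems treat each degree $d$ separately. We do not prove that
$\Syz_{i,d}$ vanishes for all $(p,V)$ once $d$ is large.
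\end{re}

The model for our results is Snowden's work on ordinary tensors \cite{Sno}.
He proves that each graded piece of each syzygy module of a $\Delta$-scheme
is a finitely generated $\Delta$-module with a rational Hilbert series. For
symmetric tensors of bounded border rank, Sam \cite{Sam} bounds the degrees
of the syzygies. Draisma and Eggermont name an exterior analogue of
Snowden's theory as one of their two goals. They prove a set-theoretic
finiteness theorem for bounded Pl\"ucker varieties, and they leave ideals
and syzygies as an open problem \cite[Section~9]{DE}. As they point out,
even the Pl\"ucker quadrics are not generated by finitely many orbits. Our
way around this is to allow tensor products as building blocks, although
their lengths are unbounded.

Two later papers are close to ours. Nekrasov \cite{Nek} extends the
set-theoretic theorem to unbounded Pl\"ucker varieties. An intermediate
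statement there is that every proper Pl\"ucker variety lies in a
hyper-Pfaffian variety, which implies condition (3) above. The variety $\bP$
shows that this needs a hypothesis, and Theorem~\ref{thm:sharp} identifies
it. The Noetherianity theorem itself is unaffected; see
Remark~\ref{re:noeth}. Laudone \cite{Lau} states uniform degree bounds for
the syzygies of secant varieties of Grassmannians. In Section~\ref{sec:disc}
we explain why we regard those bounds as open. We use neither paper.

The algebraic input to the Main Theorem concerns the block-diagonal
subgroups of $\GL_d$. Informally, it says that the linear relations among
vectors of prescribed types under these subgroups, taken in all
representations of $\GL_d$ at once, follow from finitely many.

\begin{thm}\label{thm:coherence}
The kernel of a morphism between finitely generated free diagrams is
finitely generated. Hence the finitely presented diagrams are closed under
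kernels, cokernels and extensions.
\end{thm}

Section~\ref{sec:diagrams} introduces diagrams and relates them to exterior
powers. In Section~\ref{sec:fock} we show that a point in the limit of a
proper Pl\"ucker variety is a power series in finitely many generic forms.
In Section~\ref{sec:joins} we show that, in the absence of $\bP$, this
series is an exponential polynomial whose summands can be moved
independently. Section~\ref{sec:syz} deduces the Main Theorem, and
Section~\ref{sec:powers} proves Theorem~\ref{thm:sharp}. The proof of
Theorem~\ref{thm:coherence} involves no Pl\"ucker varieties and is postponed
to Section~\ref{sec:coherence}. Section~\ref{sec:disc} lists open problems.

\section{Diagrams and skew Howe duality}\label{sec:diagrams}

Fix $d\ge1$. Order the set partitions of $[d]=\{1,\dots,d\}$ by writing
$\pi\le\rho$ if $\pi$ refines $\rho$. Let $\hat0$ be the finest partition
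and $\hat1$ the coarsest. Put
\[
L_\pi:=\prod_{b\in\pi}\GL(\CC^b)\subseteq\GL_d,
\]
so that $T:=L_{\hat0}$ is the diagonal torus. Let $\Rep L_\pi$ be the
category of finite-dimensional rational representations.

By a \emph{functor on} $\Rep L_\pi$ we mean a linear functor to
finite-dimensional vector spaces. Such a functor is determined by its values
on irreducibles. We call it \emph{finite} if all but finitely many of these
values are zero. Equivalently, it has the form $\Hom_{L_\pi}(W,-)$.

\begin{de}
A \emph{diagram} $\Phi$ consists of a functor $\Phi_\pi$ on $\Rep L_\pi$ for
each $\pi$, together with maps $\Phi_\pi(E)\to\Phi_\rho(E)$ for $\pi\le\rho$.
These maps must be natural in $E\in\Rep L_\rho$ and compatible with
composition. For $W\in\Rep L_\sigma$ define the diagram $P(\sigma,W)$ by
\[
P(\sigma,W)_\pi(E):=\begin{cases}\Hom_{L_\sigma}(W,E)&\text{if }\pi\ge\sigma,\\
0&\text{otherwise.}\end{cases}
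\]
A finite direct sum of such diagrams is called \emph{finitely generated
free}. Quotients of these are \emph{finitely generated}, and cokernels of
morphisms between them are \emph{finitely presented}.
\end{de}

Diagrams form an abelian category, and
$\Hom(P(\sigma,W),\Phi)=\Phi_\sigma(W)$. So free diagrams are projective.
Also, $\Phi$ is finitely generated if and only if for every $\pi$ the
cokernel of $\bigoplus_{\sigma<\pi}\Phi_\sigma\to\Phi_\pi$ is a finite
functor on $\Rep L_\pi$.

The symmetric group $\fS_d$ acts on the partitions and, by conjugation with
permutation matrices, on the groups $L_\pi$. A diagram that is equivariant
for these actions is called \emph{symmetric}. We call $\Phi$ \emph{neutral}
if each $\Phi_\pi$ vanishes on the irreducibles on which the centre of
$L_\pi$ acts non-trivially. The basic example is the symmetric neutral
diagram $\bT:=P(\hat0,\CC)$, for which $\bT_\pi(E)=E^T$.

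Now consider the $\GL(V)\times\GL_d$-module
\[
H_d(p,V):=\Wedge(V\otimes\CC^d)\otimes(\det\CC^d)^{-p}.
\]
Skew Howe duality \cite{Howe} says that it is the direct sum, over all
highest weights $\lambda\in\ZZ^d$, of the tensor product of the irreducible
$\GL_d$-module $E_\lambda$ with the Schur module of $V$ with column lengths
$p+\lambda_t$. The part on which the centre of $\GL_d$ acts trivially is
therefore
\begin{equation}\label{eq:howe}
\bigoplus_{\sum\lambda_t=0}\bS_\lambda(p,V)\otimes E_\lambda .
\end{equation}
The \emph{evaluation} of a diagram is the $\GL(V)$-module
\[
\Phi(p,V):=\Phi_{\hat1}(H_d(p,V)).
\]
Evaluation is exact, and $\fS_d$ acts on the evaluation of a symmetric
diagram. We have $\bT(p,V)=(\Wedge^pV)^{\otimes d}$. Here $\fS_d$ permutes
the factors without signs, since the sign from the exterior algebra cancels
against the sign from the determinant.

\begin{de}\label{de:fp}
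A Pl\"ucker variety $\bX$ is \emph{finitely presented in degree $d$} if
there is a finitely presented symmetric subdiagram $R\subseteq\bT$ such that
for all $p$ and $V$
\[
R(p,V)^{\fS_d}=\langle\omega^{\otimes d}\mid\omega\in\bX_p(V)\rangle
=\CC[\bX_p(V)]_d^* .
\]
\end{de}

\begin{ex}
The inclusions $E^{\GL_d}\subseteq E^T$ embed $P(\hat1,\CC)$ into $\bT$. The
evaluation of this subdiagram is $\bS_{(0,\dots,0)}(p,V)=\CC[\Gr(p,V)]_d^*$.
For $d=2$ we recover \eqref{eq:quadrics}.\hfill$\diamondsuit$
\end{ex}

\begin{prop}\label{prop:resolution}
Let $\Phi$ be a finitely presented, symmetric, neutral diagram that vanishes
at all partitions with more than $r$ blocks. Then there are finite direct
sums $T_j$ of terms of level $d$ and width at most $r-j$, and for all $p,V$
exact sequences
\[
0\to T_{r-1}(p,V)\to\dots\to T_0(p,V)\to\Phi(p,V)^{\fS_d}\to0 .
\]
\end{prop}

\begin{proof}
For each $\pi$ choose a complement $\Psi_\pi$ in $\Phi_\pi$ to the sum of
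the images of the $\Phi_\sigma$ with $\sigma<\pi$. By averaging we can do
this $\fS_d$-equivariantly. Each $\Psi_\pi$ is finite, say
$\Psi_\pi=\Hom(W_\pi,-)$. We obtain a surjection
$P:=\bigoplus_\pi P(\pi,W_\pi)\to\Phi$ of symmetric neutral diagrams. It is
an isomorphism at all partitions with at least $r$ blocks, and its kernel is
finitely presented by Theorem~\ref{thm:coherence}. By induction on $r$, it
remains to compute $P(p,V)^{\fS_d}$.

This space is the sum, over representatives $\pi$ of the $\fS_d$-orbits, of
the invariants of the stabiliser $\Gamma$ of $\pi$ in
\[
\Psi_\pi(H_d(p,V))=\bigoplus_{(\lambda^b)}
\Psi_\pi\Bigl(\bigotimes_{b\in\pi}E_{\lambda^b}\Bigr)\otimes
\bigotimes_{b\in\pi}\bS_{\lambda^b}(p,V).
\]
Here we have applied \eqref{eq:howe} to each block, and the sum is finite.
The action of $\Gamma$ on the first factors does not depend on $(p,V)$. On
the second factors $\Gamma$ acts by permuting blocks of equal size. No signs
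occur: exchanging two blocks of size $m$ gives $(-1)^{mp}$ both in the
exterior algebra and in the determinant. By Schur--Weyl duality the
invariants form a fixed finite sum of terms of level $d$, whose width is the
number of blocks of $\pi$.
\end{proof}

\section{Points of the limit as power series}\label{sec:fock}

Let $x_1,x_2,\dots,y_1,y_2,\dots$ be anticommuting variables, and let $\FF$
be the algebra of all formal linear combinations of monomials in them. A
monomial with $a$ factors $x$ and $b$ factors $y$ has \emph{type} $(a,b)$,
\emph{degree} $a+b$, and \emph{charge} $a-b$. A \emph{form} is a possibly
infinite linear combination of monomials of one type. Forms of type $(1,1)$
are called \emph{bilinear}. The charge-zero part $\FF_0$ is the dual
infinite wedge of \cite{DE}. We give it the Zariski topology defined by
polynomials in the coefficients.

Setting all variables except $x_1,\dots,x_n,y_1,\dots,y_p$ to zero is called
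\emph{truncation}. We identify the exterior algebra on these variables with
$\Wedge\CC^{n+p}$ as follows. The element $1$ is the wedge of the last $p$
basis vectors, the operators $x_i$ and $\partial_{y_j}$ are exterior
multiplications by basis vectors, and the operators $\partial_{x_i}$ and
$y_j$ are contractions. Charge $c$ then corresponds to $\Wedge^{p+c}$. The
group $G:=\bigcup_{n,p}\SL_{n+p}$ acts on $\FF$. It is generated by the
operators $1+c\,x_iy_j$ and $1+c\,\partial_{x_i}\partial_{y_j}$ with
$c\in\CC$.

A \emph{$G$-cone} is a non-empty closed subset of $\FF_0$ that is stable
under $G$ and under scalars. A \emph{substitution} replaces finitely many
$x$-variables by finite linear combinations of $x$-variables, does the same
for the $y$-variables, and fixes or kills the other variables. Substitutions
preserve $G$-cones. Indeed, after any given truncation a substitution is a
limit of invertible ones, and each of those agrees there with a multiple of
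an element of $G$.

For a Pl\"ucker variety $\bX$, let $\hat X\subseteq\FF$ be the set of
elements of pure charge whose truncations all lie in $\bX$. The limit
$X_\infty:=\hat X\cap\FF_0$ is a $G$-cone, and its truncations are the cones
$\bX_p(\CC^{n+p})$. Exterior multiplication by a vector and contraction with
a covector preserve $\bX$, by \cite[Lemmas~2.3 and~2.4]{DE} and
functoriality. So $\hat X$ is stable under scalars, $G$, substitutions, and
the derivatives $\partial_{x_i},\partial_{y_j}$. We call these the
\emph{elementary operations}. They allow us to extract the coefficient of a
monomial in some of the variables.

The next two lemmas use the derivative technique of \cite{DE,Dra,BDE}. In
both proofs a number $N$ is given. We call $x_1,\dots,x_N,y_1,\dots,y_N$ the
\emph{inner} variables and the others \emph{outer}.

\begin{lm}\label{lm:determine}
Let $f$ be a polynomial in the coefficients of the inner monomials of charge
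zero. Let $h$ be its derivative with respect to the coefficient of one such
monomial $\mu_0$. On the set
\[
\{\omega\in\FF_0\mid h(\omega)\ne0\text{ and }f(g\omega)=0\text{ for all }g\in G\}
\]
every coefficient is a polynomial in $1/h$ and in the coefficients of the
monomials of degree less than $6N$.
\end{lm}

\begin{proof}
Consider a monomial $\mu\nu$ of charge zero and degree at least $6N$, with
$\mu$ inner and $\nu$ outer. Then $\nu$ contains at least $2N$ variables of
each kind. Consider the operator that sends $\mu$ to $\mu_0$ and kills all
other inner monomials. Up to sign, it is a product over the inner variables
$v$ of one of $v$, $\partial_v$, $v\partial_v$, $\partial_vv$. Write this
product as $\theta_1\cdots\theta_t$, where each $\theta_i$ is a
multiplication or a derivative. At most $2N$ of the $\theta_i$ raise the
charge and at most $2N$ lower it.

Choose distinct variables $v_1,\dots,v_t$ in $\nu$, where $v_i$ is an
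$x$-variable if and only if $\theta_i$ raises the charge. Put
$D_i:=\theta_i\partial_{v_i}$. The remaining variables of $\nu$ have total
charge zero. Group them into pairs $x,y$, and let $D_{t+1},\dots,D_u$ be the
corresponding operators $\partial_x\partial_y$. Each $D_i$ is a root vector,
so
\[
g:=(1+\epsilon_1D_1)\cdots(1+\epsilon_uD_u)\in G .
\]
The coefficient of $\epsilon_1\cdots\epsilon_u$ in $f(g\omega)$ is a sum of
two parts. The first is $\pm h(\omega)$ times the coefficient of $\mu\nu$ in
$\omega$. The second is a polynomial in coefficients of monomials whose
outer part properly divides $\nu$. The lemma follows by induction on the
degree of $\nu$.
\end{proof}

Call forms $z_1,\dots,z_m$ \emph{generic} if, for every $N$, their images
under substitutions are dense among all tuples of forms of the same types in
the inner variables. Let $\fm$ be the linear span of the forms of positive
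degree. The following lemma is an exterior version of a familiar property of
forms of infinite strength; compare \cite{ESS,BDE}.

\begin{lm}\label{lm:generic}
Forms $z_1,\dots,z_m$ that are linearly independent in $\fm/\fm^2$ are
generic.
\end{lm}

\begin{proof}
Suppose not. Let $f\neq0$ be a polynomial of minimal degree that vanishes on
all images of $z$ under substitutions, and choose $N$ such that $f$ involves
only inner coefficients. Among the forms involved in $f$, let $z_1$ have the
largest degree, and let $(a,b)$ be its type. Independent linear forms can be
specialised arbitrarily, so $a+b\ge2$. Choose a monomial $\mu$ whose
coefficient in $z_1$ occurs in $f$. For each $z_j$ of type $(a,b)$, let
$h_j$ be the derivative of $f$ with respect to the coefficient of $\mu$ in
$z_j$. By minimality we may assume, after an invertible substitution, that
$h_1(z)\ne0$.

Let $\nu$ be an outer monomial of type $(a,b)$. Write both $\mu$ and $\nu$
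with the $x$-variables first. Replace the $i$-th variable of $\nu$ by
$\epsilon_i$ times the $i$-th variable of $\mu$, and kill the other outer
variables. The coefficient of $\epsilon_1\cdots\epsilon_{a+b}$ in the value
of $f$ is zero. The linear part of the Taylor expansion contributes the
coefficient of $\nu$ in $\sum_jh_j(z)z_j$.

To describe the rest, write $z_j=\sum_{\mu'}\mu'z_{j,\mu'}$ with $\mu'$
inner and $z_{j,\mu'}$ a form in the outer variables. Every other
contribution is a constant, independent of $\nu$, times a product of at
least two coefficients of forms $z_{j,\mu'}$ of positive degree. The
variables of $\nu$ are distributed among these factors according to their
positions in $\nu$. Now antisymmetrise over the orderings of the
$x$-variables and of the $y$-variables of $\nu$. Each such product becomes a
multiple of the coefficient of $\nu$ in the product of the corresponding
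forms.

So the outer part of $\sum_jh_j(z)z_j$ lies in $\fm^2$. The remaining part
lies in $\fm^2$ as well, since $a+b\ge2$. This contradicts the independence
of the $z_j$.
\end{proof}

Let $Z_1,\dots,Z_m$ be supercommuting indeterminates, each with a prescribed
type of positive degree. We call a formal power series $F(Z)$ of pure charge
\emph{admissible} for $\bX$ if $F(z)\in\hat X$ for all forms $z_j$ of the
prescribed types. It suffices to check this for forms in finitely many
variables.

\begin{prop}\label{prop:series}
If $\bX$ is proper, then every $\omega\in X_\infty$ has a $G$-translate of
the form $F(z_1,\dots,z_m)$ with $F$ admissible.
\end{prop}

\begin{proof}
Let $Y$ be the smallest $G$-cone containing $\omega$, and let $f\neq0$ be an
equation of $Y$ of minimal degree. After translating $\omega$, some partial
derivative $h$ of $f$ is non-zero at $\omega$. Take $N$ as in
Lemma~\ref{lm:determine}.

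Choose forms that give a basis of $\fm/\fm^2$. Each homogeneous part of
$\omega$ is a polynomial in finitely many of them. Let $z_1,\dots,z_m$ be
those needed for the parts of degree less than $6N$. Replacing all other
basis elements by zero yields an element $\omega'=F(z_1,\dots,z_m)$. Any
truncation involves only finitely many homogeneous parts, so
Lemma~\ref{lm:generic} shows that $\omega'\in Y$ and that $F$ is admissible.
Since $\omega'$ and $\omega$ agree in degrees less than $6N$, they are equal
by Lemma~\ref{lm:determine}.
\end{proof}

We also need Draisma's theorem \cite{Dra}: for a polynomial functor $Q$ of
finite length, descending chains of closed $\GL_\infty$-stable subsets of
$\varprojlim Q(\CC^n)$ stabilise. Since the groups $\GL_n$ are connected,
such a subset has finitely many irreducible components.

\begin{lm}\label{lm:components}
Every $G$-cone $Y$ is a finite union of irreducible closed subsets.
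\end{lm}

\begin{proof}
The space $\FF_0$ is irreducible. For $Y\ne\FF_0$ we use induction on the
minimal degree of a non-zero homogeneous equation $f$. Let $h$ be a non-zero
partial derivative of $f$. By Lemma~\ref{lm:determine}, the set
$Y^\circ:=Y\cap\{h\ne0\}$ is homeomorphic to its projection to degrees less
than $6N$. Let $\GL_\infty$ act simultaneously on the outer $x$-variables
and the outer $y$-variables. Then this projection is a stable subset of a
space to which Draisma's theorem applies. Hence $Y^\circ$ is a finite union
of irreducible sets, and so is the closure of $G\cdot Y^\circ$. The
complement $Y\setminus G\cdot Y^\circ$ is either empty or a $G$-cone on
which $h$ vanishes, so the induction hypothesis applies to it.
\end{proof}

\begin{re}\label{re:noeth}
The same induction shows that descending chains of $G$-cones stabilise. This
is the Noetherianity proved in \cite{Nek}.
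\end{re}

\section{Decomposition into joins}\label{sec:joins}

For a series $F(Z)$ put $\tau_j:=\partial/\partial Z_j$. Let $\cA$ be the
polynomial ring in those $\tau_j$ for which $Z_j$ is bilinear. We will use
polynomials $D=\sum_\alpha D_\alpha\tau^\alpha$ in these $\tau_j$ whose
coefficients $D_\alpha$ are operators on $\FF$ and commute with the
$\tau_j$. For such a $D$ put
\[
D[F](z):=\sum_\alpha D_\alpha\bigl((\tau^\alpha F)(z)\bigr).
\]
The proof of the next lemma is modelled on Valiant's representation of
polynomials by determinants \cite{Val}.

\begin{lm}\label{lm:operators}
Let $F$ be admissible. Then every $\tau_jF$ is admissible. Moreover,
$D[F](z)\in\hat X$ for all $z$ whenever $D$ is a product of elementary
operations and operators
\[
f,\qquad 1+f\,x_ay_b,\qquad 1+f\,\partial_{x_a}\partial_{y_b}\qquad(f\in\cA).
\]
\end{lm}

\begin{proof}
We may assume that $z$ involves finitely many variables, so that new
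variables are available. For the first statement, add to $z_j$ a monomial of
the same type in new variables, and extract the coefficient of that
monomial.

Next suppose that $D$ is a product of elementary operations and factors
$1+\tau_{j_t}x_{a_t}y_{b_t}$ with $t=1,\dots,u$. For each $t$ take a new
pair $x^{(t)},y^{(t)}$ and add $x^{(t)}y^{(t)}$ to $z_{j_t}$. By Taylor's
formula, the value of $F$ becomes
\[
\Bigl(\prod_t(1+\tau_{j_t}x^{(t)}y^{(t)})\Bigr)[F](z).
\]
Apply to this element the product $D$, with its $t$-th special factor
replaced by the substitution $x^{(t)}\mapsto x_{a_t}$,
$y^{(t)}\mapsto y_{b_t}$. This uses only elementary operations, and the
result is $D[F](z)$.

Now consider the set of $f\in\cA$ for which the operators $1+fxy$ can be
realised by such products, using auxiliary new variables. It contains the
constants and the generators of $\cA$. It is closed under sums because
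$(xy)^2=0$. It is closed under products because, for new variables $x',y'$,
the coefficient of $x'y'$ in
\[
(1+f\,xy')(1+g\,x'y)(1-x'y')
\]
is $-(1+fg\,xy)$. So this set is all of $\cA$. Extracting the coefficient of
$x'y'$ from $1+fx'y'$ gives the operator $f$. Finally,
$1+f\partial_x\partial_y$ is conjugate to $1\pm fxy$ under $G$.
\end{proof}

\begin{lm}\label{lm:onevariable}
If $\bX$ is proper, then there is an $r$ such that every admissible series
$F(Z)$ in one bilinear indeterminate is killed by a non-zero polynomial in
$\tau=d/dZ$ of degree at most $r$.
\end{lm}

\begin{proof}
Choose $N$ with $\bX_N(\CC^{2N})\ne\Wedge^N\CC^{2N}$. Put $l:=\binom{2N}N$
and $r:=Nl$. Define $\ell(g):=(gF)(0)$ for $g\in\CC[\tau]$. Let $Q$ be a
bilinear form in $x_1,\dots,x_N,y_1,\dots,y_N$ with coefficients in
$\CC[\tau]$. By Lemma~\ref{lm:operators} with $z=0$, we have
$\ell(fe^Q)\in\hat X$ for every $f\in\CC[\tau]$.

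Suppose that no non-zero polynomial of degree at most $r$ kills $F$. Then
every linear function on the polynomials of degree at most $r$ has the form
$\ell(f\,\cdot)$. Any element of $\Wedge^N\CC^{2N}$ can be written as
$\sum_{i=1}^lc_ie^{A_i}$ with bilinear forms $A_i$. Choose $Q$ of degree
less than $l$ in $\tau$ with $Q(i)=A_i$ for all $i$. Then $e^Q$ has degree
at most $r$ in $\tau$. Choose $f$ with $\ell(fg)=\sum_ic_ig(i)$ for all $g$
of degree at most $r$. We find that $\sum_ic_ie^{A_i}\in\hat X$, contrary to
the choice of $N$.
\end{proof}

\begin{lm}\label{lm:exppol}
Suppose that $\bX$ does not contain $\bP$. Then every admissible series is a
finite sum $F=\sum_iF_i$ with $F_i=u_ie^{A_i}$. Here the $u_i$ are
polynomials, and the $A_i$ are distinct linear combinations of the bilinear
indeterminates.
\end{lm}

\begin{proof}
Note that $\bX$ is proper, and take $r$ from Lemma~\ref{lm:onevariable}. We
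first show that $F$ is polynomial in each $Z_j$ of type $(a,b)\ne(1,1)$.
This is clear if $a+b$ is odd, so let $a+b$ be even. Expand $F$ in monomials
in the other indeterminates, and let $\varphi(Z_j)$ be one of the
coefficients. By Lemma~\ref{lm:operators}, $\varphi$ and all of its
derivatives are admissible. We must bound $\deg\varphi$ independently of the
monomial.

Suppose that $a>b$, and write $a-b=2e$. Since $F$ has pure charge, $\varphi$
is a multiple of a power of $Z_j$. If the exponents that occur are
unbounded, then $z^n\in\hat X$ for all $n$ and all $z$ of type $(a,b)$. Take
$z=w^eA^b$, where $w$ has type $(2,0)$ and $A=\sum_{i=1}^{bn}x_i'y_i'$ is in
new variables. Extracting the coefficient of $\prod_ix_i'y_i'$ gives
$w^{en}\in\hat X$. Replacing $w$ by $w+x'x''$ and extracting the coefficient
of $x'x''$ lowers the exponent by one. So $\bX$ contains all powers of all
two-forms. It then contains $\bP$, a contradiction. If $a<b$, the same
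argument produces the Hodge duals of these powers, with the same conclusion.

Suppose that $a=b\ge2$, and let $Z$ be a bilinear indeterminate. All series
\[
\varphi^{(n)}(Z^a)=\Bigl(\frac1{aZ^{a-1}}\frac d{dZ}\Bigr)^n\bigl(\varphi(Z^a)\bigr)
\]
are admissible. By Lemma~\ref{lm:onevariable} they are exponential
polynomials. The displayed operator lowers the degree of a non-zero
coefficient of $e^{cZ}$ with $c\ne0$ by exactly $a-1$. For large $n$ that
coefficient would be a rational function of negative degree, which is
impossible. So no such coefficient occurs, and $\varphi(Z^a)$ is a
polynomial. Its degree is less than $r$.

It remains to show that $F$ is killed by a non-zero polynomial in $\tau_j$
for each bilinear $Z_j$. Let $F'$ be one of the finitely many coefficients
of $F$ as a polynomial in the non-bilinear indeterminates. It is admissible.
Take the series $fF'$ with $f\in\cA$, and set all indeterminates other than
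$Z_j$ to zero. This gives a vector space of admissible series in $Z_j$. Each
of them has a minimal polynomial of degree at most $r$ with respect to
$\tau_j$. A general linear combination of two of them has as its minimal
polynomial the least common multiple of theirs. So a minimal polynomial of
maximal degree kills the whole space. The space contains all coefficients of
$F'$ with respect to the other indeterminates, so this polynomial kills
$F'$.
\end{proof}

We say that a $G$-cone has \emph{order at most $s$} if all of its
truncations lie in $\Osc_s$.

\begin{prop}\label{prop:joins}
Suppose that $\bX$ does not contain $\bP$. Then there are $k$ and $s$ such
that $X_\infty$ is the closure of a union of sets $C_1+\dots+C_k$, where the
$C_i$ are $G$-cones of order at most $s$.
\end{prop}

\begin{proof}
Let $X^{k,s}$ be the closure of the union of all such sums that are
contained in $X_\infty$. It is $G$-stable, and it grows with $k$ and $s$
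because $\{0\}$ is a $G$-cone. We first show that every $\omega\in X_\infty$
lies in some $X^{k,s}$. By Proposition~\ref{prop:series} we may assume that
$\omega=F(z)$, with $F=\sum_{i=1}^kF_i$ as in Lemma~\ref{lm:exppol}.

Let $C_i$ be the smallest $G$-cone containing $F_i(z)=e^{A_i(z)}u_i(z)$. On
each truncation, multiplication by $e^{A_i(z)}$ is an element of $G$. The
element $u_i(z)$ has bounded degree, say at most $2s$. So $C_i$ has order at
most $s$.

The $F_i$ are generalised eigenvectors of $\cA$ with distinct eigenvalues.
Hence there are $e_i\in\cA$ with $e_iF_j=\delta_{ij}F_j$. Apply
Lemma~\ref{lm:operators} with $f=\sum_ic_ie_i$. The operator $1+fx_ay_b$
then acts on the $i$-th summand as $1+c_ix_ay_b$, and similarly for the
other two kinds of operators. The $c_i$ are arbitrary, so
\[
\sum_it_i\,g_iF_i(z)\in X_\infty\qquad\text{for all }t_i\in\CC,\ g_i\in G .
\]
Thus $\omega\in C_1+\dots+C_k\subseteq X_\infty$.

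By Lemma~\ref{lm:components}, it now suffices to show that each irreducible
closed $Y\subseteq X_\infty$ lies in one $X^{k,s}$. If it does not, choose
for each $(k,s)$ a polynomial that vanishes on $X^{k,s}$ but not on $Y$.
Inverting all of these in the domain $\CC[Y]$ gives a non-zero algebra of
countable dimension. Such an algebra has a homomorphism to $\CC$. This
yields a point of $Y$ outside every $X^{k,s}$, a contradiction.
\end{proof}

\section{From joins to syzygies}\label{sec:syz}

For a $G$-cone $C$, write $C(p,V)\subseteq\Wedge^pV$ for the corresponding
truncation. It is $\GL(V)$-stable.

\begin{lm}\label{lm:finite}
For each $G$-cone $C$ and each $m\ge1$ there is a subfunctor $\Psi_{C,m}$ of
the functor $E\mapsto E^T$ on $\Rep\GL_m$ such that
\[
\Psi_{C,m}(H_m(p,V))=\langle\omega^{\otimes m}\mid\omega\in C(p,V)\rangle
\quad\text{for all }p,V .
\]
If $C$ has order at most $s$, then $\Psi_{C,m}(E_\lambda)=0$ unless the
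positive entries of $\lambda$ have sum at most $sm$.
\end{lm}

\begin{proof}
The right-hand side is a $\GL(V)$-submodule of $H_m(p,V)^T$. By
\eqref{eq:howe} it equals
$\bigoplus_\lambda\bS_\lambda(p,V)\otimes U_\lambda$ for certain subspaces
$U_\lambda\subseteq E_\lambda^T$. Adding a variable, and setting it to zero
again, induce $\GL_m$-equivariant maps between the modules $H_m$. These maps
preserve the spans in question, and their composition is the identity. So
$U_\lambda$ is the same for all $(p,V)$ with $\bS_\lambda(p,V)\ne0$. Put
$\Psi_{C,m}(E_\lambda):=U_\lambda$.

For $V=U'\oplus U$ with $\dim U=p$, we have an isomorphism of
$\GL_m$-modules
\[
H_m(p,V)\cong\Wedge(U'\otimes\CC^m)\otimes\Wedge(U\otimes\CC^m)^* .
\]
If $\omega\in\Wedge^{p-s}U\wedge\Wedge^sV$, then $\omega^{\otimes m}$ has
degree at most $sm$ in the first factor. All weights of that submodule
satisfy the stated bound.
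\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $k$ and $s$ from Proposition~\ref{prop:joins}, and fix $d$. For
$J\subseteq[d]$ we define a subdiagram $R^J\subseteq\bT$. Consider the
following data.
\begin{itemize}
\item A partition $\pi$ whose blocks are the singletons in $J$ and further
blocks $b_1,\dots,b_l$ with $l\le k$.
\item $G$-cones $C_1,\dots,C_l$ of order at most $s$ with
$C_1+\dots+C_l\subseteq X_\infty$.
\end{itemize}
The functor $\bT_\pi$ is the external tensor product, over the blocks of
$\pi$, of the functors of torus invariants. The data determine a subfunctor
of $\bT_\pi$: take $\Psi_{C_t,|b_t|}$ on the block $b_t$, and the whole
functor on each singleton in $J$. Let $R^J$ be the subdiagram generated by
all of these subfunctors.

By Lemma~\ref{lm:finite}, the subfunctors that belong to a given $\pi$ lie
in a single finite functor. So $R^J$ is finitely generated, and by
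Theorem~\ref{thm:coherence} it is finitely presented. It vanishes at
partitions with more than $k+|J|$ blocks. Its evaluation is spanned by the
tensors
\[
\omega_1^{\otimes b_1}\otimes\dots\otimes\omega_l^{\otimes b_l}\otimes\eta,
\qquad\omega_t\in C_t(p,V),\quad\eta\in(\Wedge^pV)^{\otimes J}.
\]
Up to non-zero scalars, the symmetrisations of the tensors
$\bigotimes_t\omega_t^{\otimes b_t}$ are the coefficients of the polynomials
$(\sum_tc_t\omega_t)^{\otimes(d-|J|)}$ in $c$. By
Proposition~\ref{prop:joins}, the sums $\sum_tc_t\omega_t$ are dense in
$\bX_p(V)$. Hence
\begin{equation}\label{eq:RJ}
R^J(p,V)^{\fS([d]\setminus J)}
=\CC[\bX_p(V)]^*_{d-|J|}\otimes(\Wedge^pV)^{\otimes J}.
\end{equation}

We claim that $R^J\subseteq R^{J\cup\{j\}}$. Take one of the generating
subfunctors of $R^J$, and let $j\in b_t$. If $b_t=\{j\}$, omit $C_t$; this
is allowed because $0\in C_t$. Otherwise, put $m:=|b_t|$ and use the
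identity $\omega^{\otimes m}=\omega^{\otimes(m-1)}\otimes\omega$. It shows
that $\Psi_{C_t,m}$ is contained in the functor on $\Rep\GL_m$ generated by
$\Psi_{C_t,m-1}$ and a full singleton. Indeed, this containment holds on all
$H_m(p,V)$, and every $E_\lambda$ with $E_\lambda^T\neq0$ occurs in one of
these. The claim follows.

The inclusions, with the usual signs, give a complex of symmetric diagrams
\[
K^0\to K^1\to\dots\to K^d,\qquad K^i:=\bigoplus_{|J|=i}R^J\otimes\det\CC^J .
\]
By \eqref{eq:RJ},
\[
K^i(p,V)^{\fS_d}=\CC[\bX_p(V)]^*_{d-i}\otimes\Wedge^i(\Wedge^pV).
\]
Up to non-zero scalars, the differentials are those of the dual Koszul
complex. Therefore
\[
\Syz_{i,d}(\bX;p,V)=H^i(K)(p,V)^{\fS_d}.
\]
The diagram $H^i(K)$ is symmetric and neutral, and it vanishes at partitions
with more than $k+i$ blocks. It is finitely presented by
Theorem~\ref{thm:coherence}. Now apply Proposition~\ref{prop:resolution}.
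\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
The dimension of $S_\alpha(W)$ is a polynomial of degree $|\alpha|$ in
$\dim W$. For $\lambda\in\ZZ^m$ the dual Jacobi--Trudi formula gives
\[
\dim\bS_\lambda(p,\CC^n)=\det\left(\binom n{p+\lambda_a-a+b}\right)_{a,b=1}^m .
\]
For $0\le p\le n$, each entry is $\binom np$ times a fixed rational function
with a denominator of the stated kind. Take the alternating sum of the
dimensions in the Main Theorem.
\end{proof}

\section{Powers of two-forms}\label{sec:powers}

We first check that $\bP$ is a Pl\"ucker variety. The pure spinors in
$\Wedge V$ are the non-zero multiples of the elements
$v_1\wedge\dots\wedge v_r\wedge e^z$ with $z\in\Wedge^2V$. Equivalently,
they are the non-zero elements annihilated by a maximal isotropic subspace
of $V\oplus V^*$ \cite{Che}. By the first description, linear maps preserve
them or send them to zero. By the second, Hodge duals preserve them. Those
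with $r\le1$ are dense, so $\bP_p(V)$ is the closure of the set of their
components of degree $p$. A dimension count for $p=4$ shows that $\bP$ is
proper.

\begin{lm}\label{lm:growth}
For even $p\to\infty$, the dimension of $\CC[\bP_p(\CC^{2p})]_3$ lies
between two positive constant multiples of $64^pp^{-2}$.
\end{lm}

\begin{proof}
We claim that $\CC[\bP_p(V)]_3^*$ is the direct sum of the
$\bS_\lambda(p,V)$ with $\lambda\in(2\ZZ)^3$. This space is the span of the
tensors $(z^{p/2})^{\otimes3}$. So it is a submodule of
$(\Wedge^pV)^{\otimes3}$ and a quotient of $S^{3p/2}(\Wedge^2V)$. The latter
module is multiplicity-free, and its summands have even column lengths. This
gives one inclusion.

For the other, let $w_{a,b}$ be the component of $e^z\otimes e^z$ in
$\Wedge^aV\otimes\Wedge^bV$, for even $a$ and $b$. The element
$e^z\otimes e^z\in\Wedge(V\otimes\CC^2)$ is killed by
$e_{12}-e_{21}\in\mathfrak{gl}_2$. Hence
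$e_{12}w_{a,b}=e_{21}w_{a+2,b-2}$. For $a\ge b$, the operator $e_{21}$ is
injective on the weight space of weight $(a+2,b-2)$. So $w_{a+2,b-2}$ is an
equivariant linear function of $w_{a,b}$. Let $p_1\ge p_2\ge p_3\ge0$ be
even numbers with sum $3p$. Iterating, we see that
$z^{p_1/2}\otimes z^{p_2/2}\otimes z^{p_3/2}$ is an equivariant linear
function of $(z^{p/2})^{\otimes3}$. If $p_1\le\dim V$, its projection to the
Schur module with columns $p_1,p_2,p_3$ is not identically zero, because the
highest weight coordinate is a non-zero multiple of a product of three
Pfaffians. This proves the claim.

Put $t_a:=\lambda_a+2-a$. Weyl's dimension formula gives
\[
\dim\bS_\lambda(p,\CC^{2p})
=\frac{(t_1-t_2)(t_1-t_3)(t_2-t_3)}{(2p+2)^2(2p+1)}
\prod_{a=1}^3\binom{2p+2}{p+1+t_a}.
\]
Each binomial coefficient is $O(4^pp^{-1/2}e^{-ct_a^2/p})$ for some $c>0$.
It is of exact order $4^pp^{-1/2}$ when $|t_a|\le\sqrt p$. The weights
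$\lambda$ run through a chamber in a lattice of rank two. So the sum has
order $64^p\cdot p^{-3/2}\cdot p^{-3}\cdot p^{3/2}\cdot p=64^pp^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Proposition~\ref{prop:joins} gives (1)$\Rightarrow$(2), and \eqref{eq:RJ}
with $J=\emptyset$ gives (1)$\Rightarrow$(4). For even $p>2s$, every element
of $\Osc_s(p,V)$ has square zero. So (2) implies (3) with $d=k+1$. Also, (3)
implies (1), since a two-form of large rank has non-zero high powers.

Assume (4). As $\bX$ is proper, there is a degree $d$ in which $R\ne\bT$.
The functor $\bT_{\hat0}$ is simple and generates $\bT$, so $R_{\hat0}=0$.
Thus $R$ is a sum of images of finitely many $P(\pi,W)$ with $\pi\ne\hat0$.
For each of these, choose two indices in a common block of $\pi$, and let
$\GL_2\subseteq L_\pi$ be the corresponding subgroup. The product map
$(\Wedge^pV)^{\otimes d}\to\Wedge^{pd}V$ factors through the map
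$\Wedge^pV\otimes\Wedge^pV\to\Wedge^{2p}V$ in these two positions. By
\eqref{eq:howe}, it kills the weight-zero vectors in every $\GL_2$-isotypic
component except that of $E_{(p,-p)}$. For large $p$, this representation
occurs in none of the finitely many $W$. The product map then kills
$R(p,V)$, and (3) follows.

Finally, suppose that the conclusion of Corollary~\ref{cor:betti} holds for
$\bP$ and all $i\le d\le3$. The Betti numbers determine the Hilbert
function. So $\dim\CC[\bP_p(\CC^{2p})]_3$ is a polynomial in $\binom{2p}p$
with coefficients in $\QQ(p)$. If this polynomial has degree $m$, then it is
asymptotic to $c\,4^{mp}p^{e-m/2}$ with $c\ne0$ and $e\in\ZZ$.
Lemma~\ref{lm:growth} forces $m=3$ and $e-3/2=-2$, which is impossible.
\end{proof}

\section{Coherence of diagrams}\label{sec:coherence}

In this section we prove Theorem~\ref{thm:coherence}. Its second sentence is
a formal consequence of the first. The idea is to realise a diagram,
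approximately, as the solutions of a system of modules over enveloping
algebras.

Let $\fl_\pi$ be the Lie algebra of $L_\pi$. For $\pi\le\rho$ let
$\Ind_\pi^\rho$ be the exact functor $U(\fl_\rho)\otimes_{U(\fl_\pi)}-$. A
finitely generated $U(\fl_\rho)$-module $M$ has a characteristic variety
$\Ch M\subseteq\fl_\rho^*$. We use the following standard facts.
\begin{itemize}
\item In a short exact sequence, the variety of the middle term is the union
of the other two.
\item $\Ch M\subseteq\{0\}$ if and only if $M$ is finite-dimensional.
\item $\Ch(\Ind_\pi^\rho M)$ is the preimage of $\Ch M$ under
$\fl_\rho^*\to\fl_\pi^*$.
\end{itemize}
We also use Gabber's theorem \cite{Gab}: the ideal of each irreducible
component of $\Ch M$ is closed under the Poisson bracket. In particular, the
elements of $\fl_\rho$ that vanish on such a component form a Lie
subalgebra. We write $e_{ij}$ for the matrix units, regarded as linear
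functions on $\fl_\rho^*$.

\begin{de}
A \emph{system} $N$ consists of finitely generated $U(\fl_\pi)$-modules
$N_\pi$, together with module maps $N_\rho\to\Ind_\pi^\rho N_\pi$ for
$\pi\le\rho$ that are compatible with composition. It is \emph{local} if the
following hold.
\begin{enumerate}
\item All $e_{ii}$ vanish on every $\Ch N_\rho$.
\item The kernel and cokernel of $N_\rho\to\Ind_\pi^\rho N_\pi$ have their
characteristic varieties in the union of the spaces $\{e_{ij}=e_{ji}=0\}$,
where $i,j$ lie in the same block of $\rho$ and in different blocks of
$\pi$.
\end{enumerate}
\end{de}

Systems form an abelian category. Condition (2) says that a transformation
between two exact functors is invertible in a Serre quotient. So kernels and
cokernels of morphisms between local systems are local.

For a finite-dimensional $\fl_\sigma$-module $W$, define the system
$M(\sigma,W)$ to be $\Ind_\sigma^\pi W$ at $\pi\ge\sigma$ and zero
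elsewhere. It is local. Indeed, each of its structure maps is an
isomorphism, except when $\sigma\le\rho$ and $\sigma\not\le\pi$. In that
case the target is zero, and $\fl_\sigma$ vanishes on the variety of the
source.

Fix $\rho$, and let $\pi_1,\dots,\pi_m$ be the maximal partitions strictly
below $\rho$. For $J\subseteq[m]$ let $\pi_J$ be the meet of the $\pi_j$
with $j\in J$, where $\pi_\emptyset:=\rho$. A system $N$ gives a cochain
complex of $U(\fl_\rho)$-modules
\[
C^n(N):=\bigoplus_{|J|=n}\Ind_{\pi_J}^\rho N_{\pi_J},
\]
whose differential is the alternating sum of the structure maps.

\begin{lm}\label{lm:gabber}
If $N$ is local, then $C^\bullet(N)$ has finite-dimensional cohomology.
\end{lm}

\begin{proof}
Let $Y$ be an irreducible component of the characteristic variety of a
cohomology module. All $e_{ii}$ vanish on $Y$. For $i,j$ in a common block
of $\rho$, write $i\sim j$ if $e_{ij}$ and $e_{ji}$ vanish on $Y$. By
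Gabber's theorem this relation is transitive, so it defines a partition
$\sigma\le\rho$. If $\sigma=\rho$, then $Y=\{0\}$, as desired.

Otherwise we may assume that $\sigma\le\pi_1$. Pass to the Serre quotient by
the modules whose characteristic variety does not contain $Y$. Since $Y$ is
irreducible, it does not lie in the union of the spaces
$\{e_{ij}=e_{ji}=0\}$ with $i\not\sim j$. So by locality each map
\[
\Ind_\pi^\rho N_\pi\to\Ind_{\pi\wedge\sigma}^\rho N_{\pi\wedge\sigma}
\]
becomes an isomorphism. Now
$\pi_J\wedge\sigma=\pi_{J\cup\{1\}}\wedge\sigma$. Hence for $1\notin J$ the
map from the summand indexed by $J$ to the summand indexed by $J\cup\{1\}$
becomes an isomorphism. The complex therefore becomes acyclic. This
contradicts the choice of $Y$.
\end{proof}

A system $N$ determines diagrams $\cE^j(N)$ by
\[
\cE^j(N)_\pi(E):=\Ext^j_{U(\fl_\pi)}(N_\pi,E).
\]
Their structure maps come from Shapiro's lemma, and short exact sequences of
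systems give long exact sequences of diagrams.

Each $\cE^j(M(\sigma,W))$ is finitely generated free. Indeed, its value at
$\pi\ge\sigma$ is $\Ext^j_{U(\fl_\sigma)}(W,E)$. On an irreducible
$L_\sigma$-module $E$ this vanishes unless $E$ has the infinitesimal
character of a composition factor of $W$. So it is a finite functor on
$\Rep L_\sigma$. For $W\in\Rep L_\sigma$ we have
$\cE^0(M(\sigma,W))=P(\sigma,W)$. Moreover, a morphism
$P(\sigma',W')\to P(\sigma,W)$ with $\sigma\le\sigma'$ is an element of
$\Hom_{L_\sigma}(W,W')$. So it comes from a morphism
$M(\sigma,W)\to M(\sigma',W')$.

We now prove Theorem~\ref{thm:coherence} for diagrams on the interval
$[\hat0,\rho]$, by induction on $\rho$. Put
$\Pi^\circ:=\{\pi\mid\pi<\rho\}$. Finite generation can be tested on the
intervals $[\hat0,\pi]$. So by the induction hypothesis the theorem holds
for diagrams on $\Pi^\circ$. Call a diagram \emph{good} if its restriction
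to $\Pi^\circ$ is finitely presented. Good diagrams are then closed under
kernels, cokernels and extensions. The \emph{support} of a diagram or system
is the set of $\pi\in\Pi^\circ$ such that it is non-zero at some
$\sigma\le\pi$.

\begin{lm}\label{lm:extgood}
If $N$ is local, then all $\cE^j(N)$ are good.
\end{lm}

\begin{proof}
Use induction on the size of the support, and let $\sigma$ be minimal in the
support. By Lemma~\ref{lm:gabber}, applied with $\sigma$ in place of $\rho$,
the module $N_\sigma$ is finite-dimensional. The structure maps define a
morphism $N\to M(\sigma,N_\sigma)$ that is an isomorphism at $\sigma$. Its
kernel and cokernel are local and have smaller support. The long exact
sequences finish the proof.
\end{proof}

A diagram $\Phi$ gives a chain complex of functors on $\Rep L_\rho$, with
$\bigoplus_{|J|=n}\Phi_{\pi_J}$ in degree $n$. This complex is exact as a
functor of $\Phi$. Denote its homology by $h_n(\Phi)$. Then $h_0(\Phi)$ is
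the cokernel of $\bigoplus_{\pi<\rho}\Phi_\pi\to\Phi_\rho$. For $n\ge2$, the
functor $h_n(\Phi)$ depends only on the restriction of $\Phi$ to
$\Pi^\circ$.

For $\Phi=P(\sigma,W)$ with $\sigma<\rho$, the complex is the augmented
chain complex of the non-empty simplex $\{j\mid\pi_j\ge\sigma\}$ with
constant coefficients. So it is acyclic. For $\sigma=\rho$ it is a finite
functor placed in degree zero.

\begin{lm}\label{lm:homology}
If $\Phi$ is good and $n\ge2$, then $h_n(\Phi)$ is finite.
\end{lm}

\begin{proof}
We use descending induction on $n$; the case $n>m$ is trivial. For fixed $n$
we use induction on the size of the support of $\Phi$. All diagrams in this
proof may be restricted to $\Pi^\circ$.

Let $\sigma$ be minimal in the support. Then $\Phi_\sigma$ is finite, so
there is a morphism $P^0:=P(\sigma,W)\to\Phi$ that is an isomorphism at
$\sigma$. Its cokernel has smaller support, so we may replace $\Phi$ by its
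image. Then $\Phi$ is the cokernel of a morphism $P^1\to P^0$, where $P^1$
is finitely generated free with generators at partitions strictly above
$\sigma$. This morphism comes from a morphism $M^0\to M^1$ of local systems.
Let $N$ be the kernel of the latter.

We first show that $h_n(\cE^0(N))$ is finite. For $E\in\Rep L_\rho$ there is
a hyper-Ext spectral sequence
\[
\mathsf E_2^{-q,j}=h_q(\cE^j(N))(E)\ \Longrightarrow\
\Ext_{U(\fl_\rho)}^{j-q}(C^\bullet(N),E).
\]
By Lemma~\ref{lm:gabber} and a comparison of infinitesimal characters, the
abutment is zero for all but finitely many irreducible $E$. From the second
page on, the differentials leaving position $(-n,0)$ are zero. Those
arriving there come from subquotients of $h_{n+r}(\cE^{r-1}(N))(E)$ with
$2\le r\le m-n$. These functors are finite by Lemma~\ref{lm:extgood} and the
descending induction. So $h_n(\cE^0(N))$ is finite.

The map $P^0=\cE^0(M^0)\to\cE^0(N)$ factors through $\Phi$. Let $\Phi'$,
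$\Phi''$ and $\Phi'''$ be the kernel, image and cokernel of
$\Phi\to\cE^0(N)$. All three are good. The exact sequence
\[
h_{n+1}(\Phi''')\to h_n(\Phi'')\to h_n(\cE^0(N))
\]
shows that $h_n(\Phi'')$ is finite. Since $M^1_\sigma=0$, the diagram
$\Phi'$ vanishes at $\sigma$. So it has smaller support than $\Phi$, and
$h_n(\Phi')$ is finite. The exact sequence
$h_n(\Phi')\to h_n(\Phi)\to h_n(\Phi'')$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherence}]
Let $P^1\to P^0$ be a morphism of finitely generated free diagrams on
$[\hat0,\rho]$, with kernel $Z$, image $B$ and cokernel $\Phi$. By the
induction hypothesis, $Z$ is finitely generated on $\Pi^\circ$. So we need
only show that $h_0(Z)$ is finite. This follows from
Lemma~\ref{lm:homology} and the exact sequences
\[
h_2(\Phi)\to h_1(B)\to h_1(P^0)=0,\qquad h_1(B)\to h_0(Z)\to h_0(P^1).\qedhere
\]
\end{proof}

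\section{Discussion}\label{sec:disc}

We have shown that the equations and syzygies of a Pl\"ucker variety not
containing $\bP$ admit, degree by degree, a finite description that is valid
in all exterior powers. For set-theoretic finiteness no hypothesis on the
variety is needed. For our description of syzygies a hypothesis is needed,
and $\bP$ is the only obstruction. Several questions remain.

\begin{enumerate}
\item For fixed $\bX$ and $i$, is $\Syz_{i,d}(\bX;p,V)$ zero for all $p,V$
once $d$ is large? For secant varieties of Grassmannians this is stated in
\cite{Lau}. The argument there needs the Pl\"ucker ideals to be closed under
a product that wedges, factor by factor, with an arbitrary polynomial of the
same degree in new indices. They are not. Let $I$ and $J$ run over the
two-element subsets of $\{1,\dots,4\}$ and $\{5,\dots,8\}$, respectively.
Write the Klein quadric as $\frac12\sum_I\epsilon_Ix_Ix_{I^c}$. Its product
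with itself is a non-zero multiple of
\[
\sum_{I,J}\epsilon_I\epsilon_J\,x_{I\cup J}\,x_{I^c\cup J^c},
\]
and this polynomial takes the value $6$ on the pure tensor
$\bigwedge_{i=1}^4(e_i+e_{i+4})$. We therefore regard the question as open.
A positive answer, combined with the Main Theorem, would give a finite
description of the entire $i$-th syzygy module.

\item Is there a larger class of building blocks that also covers $\bP$ and
its secant varieties? Graded pieces of Cartan powers of spin representations
are natural candidates. The difficulty is that the map from orthogonal
invariants to torus invariants is an averaging operator, whereas the
structure maps of $\bT$ and its subdiagrams are inclusions.

\item Our proofs give no bounds on the weights $\lambda$ in the terms $T_j$.
An effective form of Lemma~\ref{lm:gabber} would be a first step towards
computing the rational functions of Corollary~\ref{cor:betti} for secant and
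tangential varieties.
\end{enumerate}

\begin{thebibliography}{BDE}

\bibitem[BDE]{BDE}
A.~Bik, J.~Draisma, and R.~H. Eggermont,
\emph{Polynomials and tensors of bounded strength},
Commun. Contemp. Math. \textbf{21} (2019), 1850062.

\bibitem[Che]{Che}
C.~Chevalley, \emph{The algebraic theory of spinors},
Columbia University Press, 1954.

\bibitem[Dra]{Dra}
J.~Draisma, \emph{Topological Noetherianity of polynomial functors},
J. Amer. Math. Soc. \textbf{32} (2019), 691--707.

\bibitem[DE]{DE}
J.~Draisma and R.~H. Eggermont,
\emph{Pl\"ucker varieties and higher secants of Sato's Grassmannian},
J. Reine Angew. Math. \textbf{737} (2018), 189--215; arXiv:1402.1667.

\bibitem[ESS]{ESS}
D.~Erman, S.~V Sam, and A.~Snowden,
\emph{Big polynomial rings and Stillman's conjecture},
Invent. Math. \textbf{218} (2019), 413--439.

\bibitem[Gab]{Gab}
O.~Gabber, \emph{The integrability of the characteristic variety},
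Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem[How]{Howe}
R.~Howe, \emph{Perspectives on invariant theory: Schur duality,
multiplicity-free actions and beyond}, The Schur lectures (1992),
Israel Math. Conf. Proc. \textbf{8} (1995), 1--182.

\bibitem[Lau]{Lau}
R.~P. Laudone, \emph{Syzygies of secant ideals of Pl\"ucker-embedded
Grassmannians are generated in bounded degree}, arXiv:1803.04259.

\bibitem[Nek]{Nek}
I.~Nekrasov, \emph{Dual infinite wedge is $\GL_\infty$-equivariantly
noetherian}, arXiv:2008.09531.

\bibitem[Sam]{Sam}
S.~V Sam, \emph{Syzygies of bounded rank symmetric tensors are generated in
bounded degree}, Math. Ann. \textbf{368} (2017), 1095--1108.

\bibitem[Sno]{Sno}
A.~Snowden, \emph{Syzygies of Segre embeddings and $\Delta$-modules},
Duke Math. J. \textbf{162} (2013), 225--277.

\bibitem[Val]{Val}
L.~G. Valiant, \emph{Completeness classes in algebra},
Proc. 11th ACM Symposium on Theory of Computing (1979), 249--261.

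\end{thebibliography}

\end{document}
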